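\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\title{On the threshold bias of the connected odd cycle game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bodd}{b_{\mathrm{odd}}}
\newcommand{\bcon}{b_{\mathrm{con}}}

\begin{document}
\maketitle

\begin{abstract}
In the connected odd cycle game, Maker and Breaker alternately claim $1$ and $b$ edges of $K_n$, respectively. Maker has to keep her graph connected, and she wins if she builds an odd cycle. Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o showed that the threshold bias of this game lies between $0.3101n$ and $0.47n$ for large $n$. We improve both bounds, and prove that it lies between $(\frac13-o(1))n$ and $\frac37n$. The asymptotic value of the threshold remains open.
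\end{abstract}

\section{Introduction}

In a $(1:b)$ {\em Maker--Breaker game} on $K_n$, two players take turns claiming free edges of $K_n$. Maker starts and claims one edge in each turn, and Breaker answers by claiming $b$ edges. Maker wins if her graph acquires a prescribed increasing property, and otherwise Breaker wins. The least $b$ for which Breaker has a winning strategy is the {\em threshold bias} of the game. The study of this parameter goes back to Chv\'atal and Erd\H{o}s \cite{CE}; see \cite{HKSS} for a detailed account.

One of the few games whose threshold is known exactly is the {\em cycle game}, in which Maker tries to build any cycle. Bednarska and Pikhurko \cite{BP1} proved that its threshold bias is $\lceil n/2\rceil-1$. In \cite{BP2} they considered what happens when the parity of the cycle is prescribed. For even cycles they showed that the threshold is still $(\frac12-o(1))n$. Odd cycles turned out to be harder to handle. For the threshold bias $\bodd(n)$ of the {\em odd cycle game} they obtained the lower bound $(1-\frac1{\sqrt2}-o(1))n\approx0.2928n$, and they raised the following question.

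\begin{question}[Bednarska and Pikhurko; Question 1 in \cite{CMPSS}]\label{q:BP}
Is it true that $\bodd(n)=(\frac12-o(1))n$?
\end{question}

Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o \cite{CMPSS} improved the lower bound. They noted that in their strategy, as in the one from \cite{BP2}, Maker grows a single tree. This led them to the {\em connected odd cycle game}. Here every edge of Maker, except for the first, must share a vertex with one of her earlier edges, and she loses if she has no such move. We denote the threshold bias of this game by $\bcon(n)$. Clearly $\bcon(n)\leq\bodd(n)$. It was shown in \cite{CMPSS} that for large $n$,
\begin{equation}\label{eq:old}
0.3101n\approx\left(\frac{4-\sqrt6}{5}-o(1)\right)n\leq\bcon(n)\leq0.47n.
\end{equation}
The same restriction on Maker has been studied for other games by London and Pluh\'ar \cite{LP} and by Clemens, Kirsch and Mogge \cite{CKM}. The odd cycle game on boards other than $K_n$ was considered by Ferber et al.\ \cite{FGKLPVV}.

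In this paper we improve both sides of \eqref{eq:old}. Our first result is a strategy for Breaker.

\begin{theorem}\label{thm:breaker}
For every $n\geq4670$ we have $\bcon(n)\leq200\lceil n/467\rceil$. In particular, $\bcon(n)\leq\frac37n$ for all large enough $n$.
\end{theorem}

In the strategy of \cite{CMPSS}, Breaker spreads his spare edges evenly between the two sides of Maker's tree and the vertices outside it. Once at most $b$ vertices are left outside, he wins if he manages to cut them all off from one side. We use this way of finishing as well, but we start to prepare for it in the first move. Breaker keeps a large set of vertices cut off from both sides of the tree, until he sees which side is growing faster. From then on he keeps it cut off from the other side only. He releases one vertex from the set whenever Maker enlarges that side, which compensates for the growing cost of blocking her threats there.

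Our second result is a strategy for Maker.

\begin{theorem}\label{thm:maker}
$\bcon(n)\geq(\frac13-o(1))n$.
\end{theorem}

As in \cite{BP2,CMPSS}, Maker builds a tree out of stars, making one of its sides as large as she can, and the proof ends by counting edges. What we add is an analysis of the vertices which have more than $b$ free edges to the large side. Breaker cannot allow Maker to reach a vertex with more than $b$ such neighbors. This restricts the positions he can arrive at.

\begin{remark}
Theorems \ref{thm:breaker} and \ref{thm:maker} reduce the gap in \eqref{eq:old} from about $0.160n$ to about $0.095n$. They do not determine $\bcon(n)$ asymptotically, and they do not answer Question \ref{q:BP}.
\end{remark}

\subsection{Notation and terminology}

An edge is {\em free} if neither player has claimed it. For a vertex $v$ and a set $U$, we write $d(v,U)$ for the number of free edges between $v$ and $U$. We write $e(U)$ for the number of free edges inside $U$, and $e(U,W)$ for the number of free edges between disjoint sets $U$ and $W$. These quantities always refer to the current position. The out-degree of a vertex $v$ in a tournament $T$ is denoted by $d^+_T(v)$. We put $x_+=\max\{x,0\}$.

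As long as Maker has not won, her graph is connected and bipartite. We denote its two {\em sides} by $A$ and $B$, and the set of the remaining vertices by $R$. If Maker claims an edge between $B$ and a vertex $v\in R$, we say that $v$ {\em joins} $A$. Joining $B$ is defined symmetrically. A free edge inside $A$ or inside $B$ is a {\em threat}, and Maker wins exactly when she claims a threat. Note that a vertex $v$ which joins a side $S$ creates $d(v,S)$ new threats. A position is {\em quiet} if it is Maker's turn and there are no threats.

When describing a strategy for Breaker we allow him to claim fewer than $b$ edges. If he is told to claim an edge that is not free, then he skips it. This is harmless, since all the conditions he maintains are upper bounds on numbers of free edges. For the same reason he does not need to answer when Maker claims an edge between $A$ and $B$, and we ignore such moves.

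\section{Tools}

\subsection{Orientations with prescribed out-degrees}

We use the following special case of a theorem of Hakimi \cite{Hakimi}.

\begin{lemma}\label{lem:hakimi}
Let $J$ be a finite set, and let $c:J\to\mathbb Z$ satisfy $\sum_{v\in U}c(v)\geq\binom{|U|}2$ for every $U\subseteq J$. Then there is a tournament $T$ on $J$ with $d_T^+(v)\leq c(v)$ for every $v\in J$.
\end{lemma}

\begin{proof}
Take $c(v)\geq0$ copies of each vertex $v$. A family of pairs whose union is $U$ has at most $\binom{|U|}2$ members. So by Hall's theorem we can assign to every pair a copy of one of its two vertices, using no copy twice. Orient each pair away from this vertex.
\end{proof}

Recall also that on $2r+1$ vertices there is a tournament with all out-degrees equal to $r$. Deleting a vertex from it gives a tournament on $2r$ vertices, $r$ of which have out-degree $r$ and $r$ of which have out-degree $r-1$. We call these tournaments {\em near-regular}.

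\subsection{Winning positions for Breaker}

The next lemma describes the positions that Breaker will aim for.

\begin{lemma}\label{lem:safe}
Consider a quiet position and a partition $R=I\uplus J$ with $|I|\leq b$ and $e(B,I)=0$. Suppose that there are tournaments $T_1,T_2$ on $J$ such that every $v\in J$ satisfies
\begin{equation}\label{eq:safe}
d(v,A)+d_{T_1}^+(v)\leq b\qquad\text{and}\qquad d(v,B)+d_{T_2}^+(v)+|I|\leq b.
\end{equation}
Then Breaker wins the connected game from this position.
\end{lemma}

\begin{proof}
We show that Breaker can restore the assumptions after every move of Maker. A vertex $v$ that leaves $R$ is deleted from $I$, or from $J,T_1,T_2$. There are three cases.

Suppose that $v$ joins $A$. Then $v\in J$, since $e(B,I)=0$. Breaker claims the $d(v,A)$ threats and the edges from $v$ to its out-neighbors in $T_1$, which is at most $b$ edges. If $d(u,A)$ has increased for some $u\in J$, then $v$ was an out-neighbor of $u$ in $T_1$, so $d^+_{T_1}(u)$ has decreased. Hence \eqref{eq:safe} still holds.

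Suppose that $v\in J$ joins $B$. Breaker claims the $d(v,B)$ threats, the edges from $v$ to its out-neighbors in $T_2$, and the edges from $v$ to $I$. This is at most $b$ edges, and \eqref{eq:safe} is preserved for the same reason as before.

Finally, suppose that $v\in I$ joins $B$. This creates no threats, and Breaker claims the edges from $v$ to the rest of $I$. For $u\in J$ the value $d(u,B)$ has increased by at most one, while $|I|$ has decreased by one.

In all cases the new position is quiet and $e(B,I)=0$.
\end{proof}

To keep the first inequality in \eqref{eq:safe} available, Breaker will maintain the following property.

\begin{definition}
A set $J\subseteq R$ is {\em tidy} if one of the following holds for some integer $r$.
\begin{enumerate}
\item $|J|=2r+1$, and $d(v,A)\leq b-r$ for every $v\in J$.
\item $|J|=2r$, and $d(v,A)\leq b-r+1$ for every $v\in J$, with equality for at most $r$ vertices.
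\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tidy}
Let $J$ be tidy in a quiet position.
\begin{enumerate}
\item There is a tournament $T_1$ on $J$ with $d(v,A)+d^+_{T_1}(v)\leq b$ for every $v\in J$.
\item If $v\in J$, and $w\in R\setminus J$ satisfies $d(w,A)\leq b-|J|/2$, then $(J\setminus\{v\})\cup\{w\}$ is tidy.
\item If $v\in J$ joins $A$, then Breaker can answer so that the position is quiet and $J\setminus\{v\}$ is tidy.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1 take a near-regular tournament. If $|J|=2r$, give out-degree $r-1$ to all vertices with $d(v,A)=b-r+1$. Item 2 is immediate from the definition.

We now prove Item 3. If $|J|=2r+1$, then Breaker claims the at most $b-r$ threats and the edges from $v$ to $r$ other vertices of $J$. Only the $r$ remaining vertices can now have $d(u,A)=b-r+1$, as required. If $|J|=2r$, let $Q$ be the set of $u\in J$ which had $d(u,A)=b-r+1$ before Maker's move. Breaker claims the threats and the edges from $v$ to $Q\setminus\{v\}$. This takes at most $(b-r+1)+(r-1)$ edges if $v\in Q$, and at most $(b-r)+r$ edges otherwise. Afterwards each of the $2r-1$ vertices of $J\setminus\{v\}$ has $d(u,A)\leq b-(r-1)$.
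\end{proof}

\section{Proof of Theorem \ref{thm:breaker}}

Put $q=\lceil n/467\rceil\geq10$ and $b=200q$. We may assume that $n=467q$, since Breaker can add imaginary vertices to the board. His strategy consists of a short opening and two stages, at the end of which he applies Lemma \ref{lem:safe}.

\medskip
\noindent{\bf The opening.}
After Maker's first move, Breaker picks a set $I_0\subseteq R$ of size $130q+1$. There are $260q+2$ edges between $I_0$ and the ends of Maker's edge, and he claims $200q$ of them. Maker's second move adds a third vertex $w$ to her graph. Breaker picks $I\subseteq I_0\setminus\{w\}$ of size $130q$. He claims all free edges between $I$ and Maker's three vertices, as well as the threat if there is one. This takes at most $(60q+2)+130q+1\leq b$ edges. The position is now quiet, $e(A\cup B,I)=0$, and each side has at most two vertices. Put $J=R\setminus I$.

\medskip
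\noindent{\bf Stage I.}
This stage lasts until one of the sides has $77q$ vertices and Breaker has answered. The set $I$ does not change during this stage, and $183q\leq|J|\leq337q$.

Breaker keeps a queue of edges for each side. When a vertex $v$ joins a side, all edges between $v$ and the current set $J$ are appended to the queue of that side. The edges at the first three vertices are entered in the same way, one vertex after another, at the start of the stage. If $v$ joins a side $S$ which previously had $r$ vertices, then Breaker claims
\begin{enumerate}[label=(\alph*)]
\item all threats,
\item all edges between $v$ and $I$,
\item the first $(70q-r)_+$ edges in the queue of $S$, which are then removed from the queue.
\end{enumerate}
Step (b) keeps $e(A\cup B,I)=0$, so Maker never reaches $I$. A queue never runs out, since every vertex adds more than $70q$ edges to it. Call a vertex of $A\cup B$ {\em open} if it has a free edge to $J$.

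\begin{claim}\label{claim:open}
Breaker can follow Stage I. After each of his answers, a side with $r$ vertices contains at most $0.906r+2\leq70q$ open vertices.
\end{claim}

\begin{proof}
Suppose that Breaker has followed the strategy so far, and consider a side with $r\leq77q$ vertices. The number of edges that have been removed from its queue is at least
$$
\sum_{k=2}^{r-1}(70q-k)_+\geq\int_0^r(70q-x)_+\,dx-140q\geq\frac{2450q}{77}\,r-140q.
$$
In the second inequality we used that the integral is concave in $r$ and equals $2450q^2$ at $r=77q$. Each vertex contributes at most $337q$ edges to the queue, and $\frac{2450}{77\cdot337}>0.094$. Hence at least $0.094r-2$ vertices of the side have had all their edges removed from the queue. These vertices are not open, since $J$ only shrinks. Also, $0.906\cdot77q+2\leq70q$ for $q\geq10$.

It follows that the next vertex to join this side creates at most $\min\{r,70q\}$ threats. So steps (a)--(c) take at most $\min\{r,70q\}+130q+(70q-r)_+=b$ edges.
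\end{proof}

At the end of Stage I, name the sides so that $|A|=77q$, and let $s=|B|<77q$. Then $|J|=260q-s$. By Claim \ref{claim:open} we have $d(v,A)\leq70q$ for every $v\in J$, and
\begin{equation}\label{eq:start}
e(B,R)\leq(0.906s+2)(260q-s).
\end{equation}
Breaker now moves $s$ arbitrary vertices from $I$ to $J$.

\medskip
\noindent{\bf Stage II.}
Let $t$ denote the number of vertices that have joined $A$ since the start of this stage. Breaker keeps the position quiet and maintains the following properties of the partition $R=I\uplus J$.
\begin{enumerate}[label=(P\arabic*)]
\item $|I|+|B|=130q$ and $e(B,I)=0$.
\item $|J|=260q-t$, and $J$ is tidy.
\item $d(w,A)\leq t$ for every $w\in I$.
\end{enumerate}
They hold at the start, because $70q=b-130q$. The stage ends as soon as $|J|=140q$ or $I=\emptyset$ after an answer of Breaker. In particular, $t\leq120q$ throughout.

Suppose that a vertex $v$ joins $A$. Then $v\in J$ by (P1). Breaker answers according to Item 3 of Lemma \ref{lem:tidy}, and this preserves (P1)--(P3).

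Suppose now that a vertex $v$ joins $B$, so that $B$ grows to size $r$. Let $y\leq r-1$ be the number of threats created. If $v\in I$, then $v$ is simply deleted from $I$. If $v\in J$, then Breaker replaces $v$ in $J$ by an arbitrary vertex $w$, which he takes out of $I$. By (P3) and $t\leq120q$ we have
$$d(w,A)\leq t\leq70q+\frac t2=b-\frac{|J|}2,$$
so $J$ stays tidy by Item 2 of Lemma \ref{lem:tidy}. In both cases $|J|$ is unchanged and now $|I|=130q-r$. Breaker claims the $y$ threats and the edges between $v$ and $I$. This leaves him $70q+r-y>0$ edges, which he spends on free edges between $B$ and $J$ for as long as there are any. Again (P1)--(P3) are preserved.

\begin{claim}\label{claim:mass}
At the end of Stage II we have $e(B,R)\leq17600q^2$.
\end{claim}

\begin{proof}
A vertex that joins $A$ does not increase $e(B,R)$. Consider a round in which $v$ joins $B$, with $r$ and $y$ as above. The $y$ free edges between $v$ and the earlier vertices of $B$ no longer count. At most $|J|\leq260q$ free edges between $v$ and $J$ are added. Breaker then removes $70q+r-y$ free edges between $B$ and $J$, or all of them. So $e(B,R)$ increases in this round by at most $190q-r$. Together with \eqref{eq:start}, this gives
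\begin{align*}
e(B,R)&\leq(0.906s+2)(260q-s)+\sum_{r=s+1}^{130q}(190q-r)\\
&\leq\left(235.56qs-0.906s^2+520q\right)+\left(16250q^2-190qs+\tfrac12s^2\right)\\
&=16250q^2+45.56qs-0.406s^2+520q.
\end{align*}
We have $45.56qs-0.406s^2\leq1279q^2$ for every $s$, and $520q\leq52q^2$. The claim follows.
\end{proof}

It remains to check that Lemma \ref{lem:safe} applies at the end of Stage II. The tournament $T_1$ exists by (P2) and Item 1 of Lemma \ref{lem:tidy}.

If $|J|=140q$, let $T_2$ be near-regular. Then by (P1), every $v\in J$ satisfies
$$d(v,B)+d^+_{T_2}(v)+|I|\leq|B|+70q+|I|=b.$$

Otherwise $I=\emptyset$ and $|B|=130q$. We apply Lemma \ref{lem:hakimi} with $c(v)=b-d(v,B)\geq70q$. Let $U\subseteq J$ and put $u=|U|$. If $u\leq140q$, then $\sum_{v\in U}c(v)\geq70qu\geq\binom u2$. If $140q\leq u\leq260q$, then $bu-u^2/2\geq18200q^2$, because the left-hand side is concave in $u$ and equality holds at both ends. So by Claim \ref{claim:mass},
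$$\sum_{v\in U}c(v)\geq bu-17600q^2\geq\binom u2.$$
This gives $T_2$ in the second case as well. By Lemma \ref{lem:safe}, Breaker wins. \qed

\section{Proof of Theorem \ref{thm:maker}}

Fix $\varepsilon\in(0,\frac13)$ and let $b=\lfloor(\frac13-\varepsilon)n\rfloor$. It is enough to show that Maker wins for large $n$. Call a vertex $v\in R$ {\em heavy} if $d(v,A)>b$, {\em light} if $1\leq d(v,A)\leq b$, and {\em blocked} if $d(v,A)=0$. We denote the sets of heavy, light and blocked vertices by $H$, $L$ and $Z$, respectively.

\begin{claim}\label{claim:win}
Suppose that it is Maker's turn, and some $v\in R\setminus Z$ satisfies $d(v,H)>b$. Then Maker can win.
\end{claim}

\begin{proof}
Maker lets $v$ join $B$. For each heavy vertex $w$ such that $vw$ is free, consider the set consisting of $vw$ and the free edges between $w$ and $A$. There are more than $b$ such sets and they are pairwise disjoint, so Breaker's answer misses one of them. Maker claims the corresponding edge $vw$. Then $w$ joins $A$ and creates more than $b$ threats, one of which is still free in her next turn.
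\end{proof}

Maker starts with an arbitrary edge. In each later turn she follows the first rule below that applies.
\begin{enumerate}[label=(M\arabic*)]
\item If there is a threat, or if Claim \ref{claim:win} applies, she wins.
\item If $|R|=b$, she resigns.
\item If there is a free edge between $B$ and $R$, she claims it.
\item If there is a light vertex $v$ with $d(v,R)>b$, she lets $v$ join $B$.
\item Otherwise she resigns.
\end{enumerate}
Assume by contradiction that Maker resigns. Then (M1) never applies, her graph is always a tree, and $|R|\geq b$ throughout. A vertex joins $B$ only when $e(B,R)=0$, so only the latest vertex of $B$ can have free edges to $R$. A move by (M4) cannot be followed directly by another such move, and hence $|B|\leq|A|+1$.

We need two more claims. The first bounds the number of blocked vertices.

\begin{claim}\label{claim:blocked}
In every turn of Maker after the first, $|Z|\leq b-\frac{|A|-1}2$. In particular $|Z|\leq b$, and if $|A|>b$ then $|Z|\leq b/2$.
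\end{claim}

\begin{proof}
Breaker owns all edges inside $A$, all edges between $Z$ and $A$, and at least $(|B|-1)|R|\geq(|B|-1)b$ edges between $B$ and $R$. He has had $|A|+|B|-1$ turns. Therefore $\binom{|A|}2+|Z||A|\leq b|A|$.
\end{proof}

From now on $A,B,R,H,L,Z$ refer to the position in which Maker resigns, unless stated otherwise.

\begin{claim}\label{claim:heavy}
If $|H|>b$, then
$$\sum_{v\in H}\big(d(v,A)-b-1\big)\leq b\,(|A|-b)+\frac b2\,(|H|-b).$$
\end{claim}

\begin{proof}
Let $F$ be the graph of the edges that are free when Maker resigns. For $v\in H$, let $\tau(v)$ be the first turn of Maker at the beginning of which $b+1$ of the $F$-neighbors of $v$ have joined $A$. Then $v$ is heavy from turn $\tau(v)$ onwards. Order the vertices of $H$ by increasing $\tau(v)$, breaking ties arbitrarily.

Call an edge $uv\in F$ with $u\in A$ and $v\in H$ {\em late} if $u$ was still in $R$ at the beginning of turn $\tau(v)$. The sum in the claim is the number of late edges. A late edge $uv$ is of the {\em first kind} if $v$ is one of the first $b$ vertices of $H$ that are adjacent to $u$ in $F$, and of the {\em second kind} otherwise. The first $b$ vertices to join $A$ are in no late edge, so there are at most $b(|A|-b)$ edges of the first kind.

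Now let $uv$ be of the second kind. Then $v$ is not one of the first $b$ vertices of $H$. Moreover, in turn $\tau(v)$ the vertex $u$ was in $R$ and had free edges to more than $b$ heavy vertices. Since (M1) did not apply, $u$ was blocked in that turn. At that time the side $A$ had more than $b$ vertices. So by Claim \ref{claim:blocked}, for each $v$ there are at most $b/2$ choices of $u$.
\end{proof}

We now count the free edges in the final position. Let $\alpha,\sigma,\rho,h,\ell,z$ be the sizes of $A,B,R,H,L,Z$ divided by $b$, and put $N=n/b$ and $g=h+z$. Then
$$N=\alpha+\sigma+\rho,\qquad\rho=\ell+g\geq1,\qquad z\leq1,\qquad\sigma\leq\alpha+o(1),$$
and $N$ tends to a constant larger than $3$.

Fewer than $n-|R|$ rounds have been played, so at least $\binom n2-(b+1)(n-|R|)$ edges are free. None of them lies inside $A$ or inside $B$. A vertex added to $B$ by (M4) was light, so it has at most $\min\{b,|A|\}$ free edges to the vertices that joined $A$ before it. Every vertex of $A\cup R$ has at most one further free edge to $B$, since only the latest vertex of $B$ can have free edges to $R$. Thus at most $|B|\min\{b,|A|\}+n$ free edges touch $B$. Dividing by $b^2$ and subtracting $\rho$, we get
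\begin{equation}\label{eq:count}
\frac{N^2}2-N\leq\Gamma+o(1),\qquad\text{where}\quad
\Gamma=\sigma\min\{1,\alpha\}+\frac1{b^2}\sum_{v\in R}\big(d(v,A)-b\big)+\frac{e(R)}{b^2}.
\end{equation}
We will show that
\begin{equation}\label{eq:goal}
\Gamma\leq N-\frac32+\frac{(N-3)^2}2+o(1).
\end{equation}
The right-hand side equals $\frac{N^2}2-2N+3+o(1)$. So \eqref{eq:count} and \eqref{eq:goal} give $N\leq3+o(1)$, which is the desired contradiction.

If Maker resigned by (M2), then $\rho=1$ and $\Gamma\leq\sigma+(\alpha-1)+\frac12=N-\frac32$. So suppose that she resigned by (M5). Then $d(v,R)\leq b$ for every $v\in L$, and $d(v,H)\leq b$ for every $v\in H$. The number of free edges inside $R$ that touch $L$ is
$$\frac12\Big(\sum_{v\in L}d(v,R)+e(L,H\cup Z)\Big)\leq\frac{\ell\,(1+\min\{1,g\})}2\,b^2.$$
This yields the two bounds
\begin{equation}\label{eq:eR}
\frac{e(R)}{b^2}\leq\frac{\ell(1+g)}2+\frac{g^2}2\qquad\text{and}\qquad
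\frac{e(R)}{b^2}\leq\ell+\frac h2+hz+\frac{z^2}2.
\end{equation}
We consider four cases.

\medskip
\noindent{\bf Case 1: $\alpha\leq1$.}
Here $h=0$ and $g=z$. By the first bound in \eqref{eq:eR},
$$\Gamma\leq\sigma\alpha+\ell(\alpha-1)-z+\frac{\ell(1+z)}2+\frac{z^2}2
\leq\sigma\alpha+\rho\left(\alpha-\frac12+\frac z2\right)_+-\frac z2.$$
The last expression is convex in $z\in[0,1]$. At $z=0$ it is at most $\sigma+\frac\rho2\leq\frac N2+o(1)\leq N-\frac32+o(1)$. At $z=1$ it equals $\alpha(N-\alpha)-\frac12\leq N-\frac32$.

\medskip
\noindent{\bf Case 2: $\alpha>1$ and $g\leq1$.}
Again by the first bound in \eqref{eq:eR},
$$\Gamma\leq\sigma+g(\alpha-1)+\frac{(\rho-g)(1+g)}2+\frac{g^2}2
=\sigma+\frac\rho2+g\left(\alpha-1+\frac{\rho-1}2\right).$$
This is increasing in $g$, and at $g=1$ it equals $N-\frac32$.

\medskip
\noindent{\bf Case 3: $\alpha>1$, $g>1$ and $h\leq1$.}
By the second bound in \eqref{eq:eR}, and since $h,z\leq1$,
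$$\Gamma\leq\sigma+h(\alpha-1)-z+\ell+\frac h2+hz+\frac{z^2}2
\leq\sigma+\alpha-1+\ell+\frac g2=N-1-\frac g2\leq N-\frac32.$$

\medskip
\noindent{\bf Case 4: $h>1$.}
Here $\alpha>1$, and so $h\leq N-1-z$. By Claim \ref{claim:heavy} and the second bound in \eqref{eq:eR},
\begin{align*}
\Gamma&\leq\sigma+(\alpha-1)+\frac{h-1}2-z+\ell+\frac h2+hz+\frac{z^2}2+o(1)\\
&=N-\frac32+z\left(h+\frac z2-2\right)+o(1)\\
&\leq N-\frac32+z\left(N-3-\frac z2\right)+o(1).
\end{align*}
Since $z(N-3-\frac z2)\leq\frac12(N-3)^2$, we get \eqref{eq:goal} in this case too. This completes the proof. \qed

\section{Concluding Remarks and Open Problems}

We showed that $(\frac13-o(1))n\leq\bcon(n)\leq\frac37n$ for large $n$. The main remaining problem is to find the asymptotic value of $\bcon(n)$. The constants in the proof of Theorem \ref{thm:breaker} were chosen to keep the calculations short, and we have no reason to think that $\frac37$ is the truth. In particular, our strategy never tells Breaker to claim an edge inside $R$, although such edges could be used to limit the future threats on both sides.

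Theorem \ref{thm:maker} applies also to the game without the connectivity rule, but the proof of Theorem \ref{thm:breaker} does not. It relies on the fact that Maker cannot touch a vertex which Breaker has cut off from her tree, while in the unrestricted game she may start a new component inside $I$. Thus Question \ref{q:BP} remains open. By Theorem \ref{thm:breaker}, a positive answer would mean that the connectivity rule lowers the threshold bias by at least $(\frac1{14}-o(1))n$. It would be interesting to decide whether $\bodd(n)-\bcon(n)$ is linear in $n$.

\end{document}
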